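\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\kk{\Bbbk}
\newcommand\FF{\mathscr{F}}
\newcommand\GG{\mathscr{G}}
\newcommand\HH{\mathscr{H}}
\newcommand\UU{\mathscr{U}}
\newcommand\DD{\mathscr{D}}
\newcommand\con{\mathrm{con}}

\begin{document}

\title[Resolutions of sheaves with conical microsupport]
{Resolutions of constructible sheaves with conical microsupport by
extension of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Miller states that compactly supported constructible
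sheaves with microsupport in a cone have finite resolutions by constant
sheaves on upsets and on downsets.  For polyhedral cones, extending
sections upward gives a short proof of both its subanalytic and its
piecewise linear case, without the syzygy theorem for poset modules.
For every other cone the statement is false, and a counterexample is
constructed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview and motivation}

Let a closed convex cone $Q_+$ partially order a real vector space~$Q$.
Kashiwara and Schapira \cite{KS18,KS21} model multiparameter persistent
homology by constructible sheaves on~$Q$ with microsupport in the
negative polar cone of~$Q_+$.  The most basic examples are the constant
sheaves on open upsets and on closed downsets.  Miller's main theorem
\cite[Theorem~4.5]{Mil23} asserts that, for any subanalytic~$Q_+$,
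every compactly supported complex of sheaves in this model has a finite
subanalytic resolution by either kind of basic sheaf, and that the
resolutions are piecewise linear (PL) when the cone and the complex
are.  He deduces two conjectures of Kashiwara and Schapira from it.

The aim of this note is a simpler proof.  No proof can cover the
statement as published, because \emph{it is false whenever $Q_+$ is not
polyhedral}.  All of its remaining cases are proved here.

The smallest counterexample is quickly described.  Order the
polynomials $q(t)$ of degree at most~$2$ by pointwise comparison, so
that $Q_+$ is a round cone in~$\RR^3$.  Attach to~$q$ the vector space
$H^0(\{t \in [-1,1] : q(t) \leq t^3\})$.  The resulting sheaf is
singular at each point $q_s = t^3 - (t-s)^3$ with $|s|<1$, since a
triple root can split.  These points increase strictly with~$s$, so the
boundary of an upset or downset contains at most one of them.  Finitely
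many upsets and downsets therefore cannot account for them all.

\subsection*{Statements and proofs}

Theorem~\ref{t:res} gives both resolutions for every polyhedral cone,
in the subanalytic and PL settings at once.  Its proof has three steps.
\begin{enumerate}
\item
After a finite subdivision, sections over a stratum extend to the open
upset above it, so finitely many sections over open upsets generate the
sheaf (Proposition~\ref{p:generate}).
\item
Recording which generators are present at a point, and which linear
relations they satisfy there, maps $Q$ continuously to a finite poset
from which the sheaf is pulled back (Proposition~\ref{p:encode}).
\item
The bar construction resolves modules over a finite poset
(Lemma~\ref{l:bar}).
\end{enumerate}
Beyond basic sheaf theory, the argument uses only cell decomposition
and the standard translation of the microsupport hypothesis in
Theorem~\ref{t:KS}.

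Theorem~\ref{t:derived} treats the variant in which the hypotheses are
imposed only on cohomology.  It gives the PL conjecture
(Corollary~\ref{c:PL}).  The stratification conjecture holds for
polyhedral cones, and for all cones after an arbitrarily small
shrinking (Corollary~\ref{c:strat}).  Theorem~\ref{t:false} shows that
for a nonpolyhedral cone the shrinking cannot be omitted, either for
resolutions or for stratifications.

\subsection*{Generating sections vs.\ constant subdivisions}

The proof in \cite{Mil23} regards the stalks as a $Q$-module and
invokes the syzygy theorem of \cite{Mil20}.  That theorem converts a
constant subdivision into an encoding by a finite poset, embeds the
poset in~$\mathbb Z^n$, and applies the homological algebra of finitely
determined modules there.  The resulting resolutions must then be moved
from the Alexandrov topology to the conic one, with their boundaries
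adjusted.  The idea of pulling resolutions back from a finite poset is
Miller's, and it is kept here.  The other stages disappear, because the
finite poset is read off from generators and the map to it is already
continuous.  The assertion in \cite{Mil23} that a triangulation is a
constant subdivision is the step that fails (Remark~\ref{r:gap}).

Before Miller's work, Kashiwara and Schapira had proved the PL case of
the stratification statement \cite[Theorem~3.17]{KS18}, and had shown
that constant sheaves on polyhedra generate the PL derived category
\cite{KS21}.  The one geometric lemma needed here, Lemma~\ref{l:paths},
adapts an observation of Basu, Gabrielov, and Vorobjov
\cite[\S1]{BGV13}: connectedness of intersections with coordinate cones
can be tested on affine slices.  Connectedness also governs Waas's
study of finite encodings \cite{Waa24}.  The sheaves in
Section~\ref{s:false} come from the usual sublevel set construction, as
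in \cite[\S1.3]{KS18}.

\section{Resolutions over finite posets}\label{s:poset}

Fix a field~$\kk$.  Sheaves are sheaves of $\kk$-vector spaces, and all
complexes are bounded.  The constant sheaf on a locally closed set~$Z$,
extended by zero, is written~$\kk_Z$.

Give a finite poset $P$ the topology whose open sets are its upsets.  A
sheaf $H$ on~$P$ is then the same thing as a \emph{$P$-module}: vector
spaces~$H_a$, which are the stalks, with compatible maps $H_a \to H_b$
for $a \leq b$.  Write $\kk_{\geq a}$ and $\kk_{\leq a}$ for the
constant sheaves on the open set $\{b : b \geq a\}$ and the closed set
$\{b : b \leq a\}$.  The following lemma is standard.

\begin{lemma}\label{l:bar}
Every complex $H^\bullet$ of finite-dimensional modules over a finite
poset admits quasi-isomorphisms $B^\bullet \to H^\bullet \to
E^\bullet$, where each $B^n$ is a finite direct sum of modules
$\kk_{\geq a}$ and each $E^n$ is a finite direct sum of
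modules~$\kk_{\leq a}$.
\end{lemma}
\begin{proof}
For one module~$H$, put
$$
  B_j(H) = \bigoplus_{a_0 < \dots < a_j} H_{a_0} \otimes \kk_{\geq a_j},
$$
which vanishes for $j \geq |P|$.  The differential is the alternating
sum of the deletions of $a_0,\dots,a_j$; the first uses $H_{a_0} \to
H_{a_1}$ and the last uses $\kk_{\geq a_j} \subseteq \kk_{\geq
a_{j-1}}$.  The structure maps of~$H$ give an augmentation $B_0(H) \to
H$.  The stalk at~$b$ of the augmented complex has a contracting
homotopy: append $b$, with sign $(-1)^{j+1}$, to each chain that does
not end in~$b$, and send the other chains to zero.  (Here $H_b$
corresponds to the empty chain, with $j=-1$.)  So $B_\bullet(H)$
resolves~$H$, functorially, and the total complex of
$B_\bullet(H^\bullet)$ serves as~$B^\bullet$.  To get~$E^\bullet$,
apply this over the opposite poset to the vector space dual
of~$H^\bullet$, and dualize back.
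\end{proof}

\section{Cells, topologies, and cones}\label{s:cones}

The setting is that of \cite{Mil23}, and it is in force from now on.

\begin{hyp}\label{h:cone}
$Q$ is a real vector space of finite dimension, and $Q_+ \subseteq Q$
is a closed convex subanalytic cone that contains no line and has
nonempty interior~$Q_+^\circ$.
\end{hyp}

Write $p \preceq q$ when $q - p \in Q_+$.  An \emph{upset} is a set $U$
with $U + Q_+ = U$, and a \emph{downset} is the complement of an upset.
Unqualified topological terms refer to the ordinary topology.

\subsection{Definable sets and sheaves}

The word \emph{definable} has two readings, either of which may be
fixed throughout Sections~\ref{s:cones} and~\ref{s:res}:
\begin{itemize}
\item
\emph{globally subanalytic}, meaning subanalytic in the projective
completion; or
\item
\emph{PL}, meaning a finite union of convex polyhedra, each cut out by
finitely many open or closed half-spaces.
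\end{itemize}
Bounded subanalytic sets and subanalytic cones are globally
subanalytic.  In both readings, definable sets are stable under Boolean
operations, products, linear images, and interiors, and their
boundaries are nowhere dense.  They also admit cell decompositions
\cite[Chapter~3]{vdD98}, \cite{DM96}, in the following form.

\begin{thm}\label{t:cells}
Given a linear map $f$ on~$Q$ and finitely many definable subsets
of~$Q$, there is a finite partition of~$Q$ into definable \emph{cells},
each homeomorphic to some~$\RR^d$, such that every given subset is a
union of cells and every cell meets every fiber of~$f$ in a
path-connected or empty set.
\end{thm}

In the subanalytic reading these are the usual cylindrical cells, in
linear coordinates for which $f$ has the same fibers as the projection
to an initial segment of the coordinates.  In the PL reading they are
the faces of a hyperplane arrangement.

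\begin{defn}\label{d:definable}
A sheaf on~$Q$ is \emph{definable} if it is constant of finite rank on
each part of some finite partition of~$Q$ into definable sets.
\end{defn}

The parts may be taken to be cells, on which locally constant sheaves
are constant.  So kernels, cokernels, and extensions of definable
sheaves are definable.  In the PL reading, the definable sheaves are
the PL sheaves.  In the subanalytic reading they include every
compactly supported subanalytically constructible sheaf, since only
finitely many strata meet a ball containing the support.

\begin{lemma}\label{l:paths}
Let $C \subseteq Q$ be a closed polyhedral cone, possibly containing
lines.  Every definable set~$X$ has a finite partition into definable
sets~$A$ such that, for all $q \in Q$, any two points of $A \cap (q -
C)$ are joined by a path in $X \cap (q - C)$.
\end{lemma}
\begin{proof}
In the PL reading, partition $X$ into convex polyhedra.  In the
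subanalytic reading, fix a linear map~$f$ and linear forms
$\ell_1,\dots,\ell_r$.  The claim will be proved, by induction on~$r$,
with the translates $q - C$ replaced by the larger family of all sets
$$
  T = \{x : f(x) = y,\ \ell_1(x) \leq c_1,\ \dots,\ \ell_r(x) \leq c_r\},
$$
where $y$ and the $c_i$ vary.  The case $r = 0$ is
Theorem~\ref{t:cells}.

For $r > 0$, obtain $T'$ from~$T$ by dropping the last inequality, and
$T''$ by making it an equality.  By induction, using the map
$(f,\ell_r)$, partition $X$ into sets~$B$ that work for all~$T''$.  By
induction again, partition each~$B$ into sets~$A$ that work for
all~$T'$.  Two points of $A \cap T$ are then joined by a path in $B
\cap T'$.  If this path leaves~$T$, consider its first and last points
on the hyperplane $\ell_r = c_r$.  Both lie in $B \cap T''$, so the
portion between them can be replaced by a path in $X \cap T''$.  The
new path lies in $X \cap T$.
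\end{proof}

\subsection{Conic topology and microsupport}

The open upsets form the \emph{conic topology} on~$Q$.  Let $\iota: Q
\to Q^\con$ be the identity map from the ordinary topology to the conic
one.  Let $Q_+^\vee$ be the negative polar cone, consisting of the
linear forms that are nonpositive on~$Q_+$.

\begin{thm}[{\cite[Theorem~1.5 and Corollary~1.6]{KS18}}]\label{t:KS}
The functor $\iota^{-1}$ is an equivalence from sheaves on~$Q^\con$ to
sheaves on~$Q$ with microsupport in $Q \times Q_+^\vee$, with
quasi-inverse~$\iota_*$.  It is also an equivalence between the
corresponding bounded derived categories, with
quasi-inverse~$R\iota_*$.
\end{thm}

Call a sheaf on~$Q$, or an object of the bounded derived category,
\emph{conic} if it satisfies this microsupport condition.  Thus a sheaf
$\FF$ is conic exactly when $\iota^{-1}\iota_*\FF \to \FF$ is an
isomorphism.  Surjectivity and injectivity of this map on stalks say,
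respectively, that
\begin{enumerate}
\item[(C1)]
every germ of~$\FF$ extends to a section over an open upset; and
\item[(C2)]
for every section over an open upset, the points where its germ
vanishes form an upset (which is automatically open).
\end{enumerate}
For $p \preceq q$ there is consequently a well defined linear map
$\rho_{pq}: \FF_p \to \FF_q$, which extends a germ at~$p$ to an open
upset and takes the germ of the extension at~$q$.

\begin{lemma}\label{l:rho}
Fix a conic sheaf $\FF$ and a point $q \in Q$.
\begin{enumerate}
\item
If $s$ is a section of $\FF|_X$ for a subset $X \subseteq Q$, then $p
\mapsto \rho_{pq}(s_p)$ is locally constant on $X \cap (q - Q_+)$.
\item
Each germ at~$q$ lies in the image of $\rho_{pq}$ for all $p \preceq q$
sufficiently near~$q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $s_p$ to a section $\tilde s$ over an open upset.  Near~$p$
in~$X$ the two sections agree, so the function in (1) takes the value
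$\tilde s_q$ there.  Part~(2) is immediate from~(C1).
\end{proof}

\section{Resolutions of constructible sheaves}\label{s:res}

\begin{defn}\label{d:res}
An \emph{upset sheaf} is $\kk_U$ for an open upset~$U$, and a
\emph{downset sheaf} is $\kk_D$ for a closed downset~$D$.  A
\emph{finite upset resolution} of a complex $\FF^\bullet$ is a
quasi-isomorphism of complexes $\UU^\bullet \to \FF^\bullet$ in which
each $\UU^n$ is a finite direct sum of upset sheaves.  A \emph{finite
downset resolution} is a quasi-isomorphism $\FF^\bullet \to
\DD^\bullet$ in which each $\DD^n$ is a finite direct sum of downset
sheaves.  A resolution is \emph{definable} if its upsets or downsets
are.
\end{defn}

\subsection{Complexes of sheaves}

\begin{prop}\label{p:generate}
If $Q_+$ is polyhedral, then every definable conic sheaf $\FF$ has
finitely many sections, each over a definable open upset, whose germs
span every stalk.
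\end{prop}
\begin{proof}
Partition $Q$ into cells~$X$ on which $\FF$ is constant, and partition
each~$X$ into sets~$A$ by Lemma~\ref{l:paths} with $C = Q_+$.  Fix $A
\subseteq X$ and a section $s$ of~$\FF|_X$.  For $q$ in the definable
open upset $A + Q_+^\circ$, put
$$
  t_q = \rho_{pq}(s_p) \quad\text{for any } p \in A \cap (q - Q_+).
$$
Any two choices of~$p$ are joined by a path in $X \cap (q - Q_+)$, so
they give the same value by Lemma~\ref{l:rho}(1).  For each $p \in A$,
the family $t$ agrees on $p + Q_+^\circ$ with an extension of~$s_p$ to
an open upset.  Hence $t$ is a section of~$\FF$ over $A + Q_+^\circ$.

Let $A$ run over all the parts, and $s$ over a basis of the sections on
the cell containing~$A$.  This gives finitely many sections~$t$.  By
Lemma~\ref{l:rho}(2), any germ at any point~$q$ comes from $\FF_p$ for
some $p \in q - Q_+^\circ$.  It is therefore a linear combination of
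the germs~$t_q$ built from the part containing~$p$.
\end{proof}

\begin{prop}\label{p:encode}
Let $Q_+$ be polyhedral and let $\FF^\bullet$ be a complex of definable
conic sheaves.  There are a finite poset~$P$, a map $\pi: Q \to P$, and
a complex $H^\bullet$ of finite-dimensional $P$-modules such that each
$U_a = \{q : \pi(q) \geq a\}$ is a definable open upset and
$\FF^\bullet \cong \pi^{-1}H^\bullet$ as complexes.
\end{prop}
\begin{proof}
By Proposition~\ref{p:generate}, choose finitely many sections $s_i \in
\Gamma(O_i,\FF^{n_i})$, over definable open upsets~$O_i$, that generate
all the terms.  Let $W$ be the complex of vector spaces with a basis
consisting of symbols $e_i$ in degree~$n_i$ and $de_i$ in degree
$n_i+1$.  For $q \in Q$, let $V(q) \subseteq W$ be spanned by the $e_i$
and~$de_i$ with $q \in O_i$.  Sending $e_i$ to the germ of~$s_i$ gives
an exact sequence of complexes
$$
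  0 \to K(q) \to V(q) \to \FF^\bullet_q \to 0.
$$
Put $\pi(q) = (K(q),V(q))$, and let $P$ be the image of~$\pi$, ordered
by inclusion in both entries.

Partition $Q$ into cells so that each $O_i$ is a union of cells and
each $\FF^n$ is constant on each cell.  Sections of a constant sheaf
over a connected set are constant, so $\pi$ is constant on each cell.
Thus $P$ is finite and each $U_a$ is definable.

Fix $a = (K,V) \in P$.  The condition $V \subseteq V(q)$ defines an
intersection of some of the~$O_i$, and every element of~$V$ gives a
section over this intersection.  Within it, $U_a$ is the set where the
sections given by a homogeneous basis of~$K$ have zero germ.  So $U_a$
is an open upset by~(C2), and in particular $\pi$ is continuous.  Put
$H_a^\bullet = V/K$, with structure maps induced by the inclusions.
The maps $V/K \to \Gamma(U_a,\FF^\bullet)$ commute with restriction, so
they define a morphism $H^\bullet \to \pi_*\FF^\bullet$.  Its adjoint
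$\pi^{-1}H^\bullet \to \FF^\bullet$ has as its stalk at~$q$ the
isomorphism $V(q)/K(q) \to \FF^\bullet_q$.
\end{proof}

The resolution theorem now follows.

\begin{thm}\label{t:res}
If $Q_+$ is polyhedral, then every complex $\FF^\bullet$ of definable
conic sheaves has a finite definable upset resolution and a finite
definable downset resolution.  In particular, a complex of compactly
supported subanalytically constructible sheaves with microsupport in
$Q \times Q_+^\vee$ has finite subanalytic resolutions of both kinds,
and these can be chosen PL if the sheaves are~PL.
\end{thm}
\begin{proof}
Write $\FF^\bullet \cong \pi^{-1}H^\bullet$ as in
Proposition~\ref{p:encode}, and apply the exact functor $\pi^{-1}$ to
the resolutions in Lemma~\ref{l:bar}.  It takes $\kk_{\geq a}$
to~$\kk_{U_a}$.  It takes $\kk_{\leq a}$ to $\kk_{D_a}$, where $D_a = Q
\smallsetminus \bigcup_{b \not\leq a} U_b$ is a definable closed
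downset.
\end{proof}

\begin{remark}\label{r:reading}
Theorem~\ref{t:res} imposes the microsupport condition on the terms of
the complex, and resolutions given by actual chain maps need this.
On~$\RR$, the complex $\kk_{[0,1]} \to \kk_{\{0\}}$ has the conic
cohomology sheaf $\kk_{(0,1]}$, but every map from $\kk_{[0,1]}$ to a
downset sheaf is zero.  With hypotheses only on cohomology, the correct
conclusion is an isomorphism in the derived category, which is proved
next.
\end{remark}

\subsection{Derived sheaves}

A \emph{derived sheaf} is an object of the bounded derived category of
sheaves on~$Q$.  It is \emph{definable} if its cohomology sheaves are.
Definable conic derived sheaves form a triangulated subcategory.  The
only new ingredient needed for them is a version of
Proposition~\ref{p:generate} for hypercohomology classes, which are
extended one ray at a time.

\begin{prop}\label{p:classes}
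Let $Q_+$ be polyhedral, let $\FF$ be a definable conic derived sheaf,
and let $\HH$ be its cohomology sheaf in degree~$j$.  There are
finitely many classes, each in $H^j(U;\FF)$ for a definable open
upset~$U$, whose germs span every stalk of~$\HH$.
\end{prop}
\begin{proof}
By Theorem~\ref{t:KS}, represent $\FF$ by a complex of conic sheaves,
not necessarily definable; then $\HH$ is conic too.  Let
$v_1,\dots,v_m$ generate~$Q_+$, and let $C_i$ be the cone generated by
$v_1,\dots,v_i$.  It suffices to find, for each~$i$, finitely many
classes over definable open sets $X = X + C_i$ whose germs span $\HH_p$
for all $p$ outside a nowhere dense set.  Indeed, for $i = m$ these
sets are upsets, and by Lemma~\ref{l:rho}(2) every germ at every point
comes from such a point~$p$.

For $i = 0$, take the open cells~$X$ of a partition on which all
cohomology sheaves of~$\FF$ are constant.  They are contractible, so
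$H^j(X;\FF) \cong \HH_p$ for $p \in X$.

For $i > 0$, write $C = C_{i-1}$ and $v = v_i$, and let $s$ be a class
over a definable open set $X = X + C$.  Partition $X$ by
Lemma~\ref{l:paths} for the cone $C + \RR v$.  For a part~$A$ with
interior~$A^\circ$, define the open sets
$$
  \Omega^\pm = A^\circ + C \pm \RR_{\geq 0}v
  \qquad\text{and}\qquad
  \Omega = \Omega^+ \cap \Omega^-.
$$
Then $\Omega \subseteq X$.  To see this, note that for $q \in \Omega$
the set $A$ meets both of the closed sets $q - C \pm \RR_{\geq 0}v$.
Their union is $q - (C + \RR v)$, and by convexity their intersection
is $q - C$.  Lemma~\ref{l:paths} gives a path in~$X$ from one to the
other within their union.  This path meets $q - C$, so $q \in X + C =
X$.

For $q \in \Omega^+$, the numbers $h \geq 0$ with $q - hv \in \Omega$
form a nonempty interval, and each such~$h$ also works for points
near~$q$.  A partition of unity therefore gives a continuous map $r:
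\Omega^+ \to \Omega$ of the form $r(q) = q - h(q)v$ with $h(q) \geq 0$.
The maps $\rho_{r(q),q}$ define a morphism of complexes $r^{-1}\FF \to
\FF|_{\Omega^+}$, because they carry the pullback of a section over an
open upset to that same section.  Let $t \in H^j(\Omega^+;\FF)$ be the
image of~$r^*s$, so that $t_q = \rho_{r(q),q}(s_{r(q)})$.  For $q \in
A^\circ$ the segment from $r(q)$ to~$q$ lies in~$\Omega$, so $t_q =
s_q$ by Lemma~\ref{l:rho}(1) for~$\HH$.  Since $\Omega^+ = \Omega^+ +
C_i$ and the sets $A^\circ$ cover $X$ up to a nowhere dense set, the
classes~$t$ complete the induction.
\end{proof}

The next proof is the usual effaceability argument; compare
\cite[Proposition~3.1.16]{BBD82}.

\begin{thm}\label{t:derived}
If $Q_+$ is polyhedral, then every definable conic derived sheaf $\FF$
is isomorphic to a complex of definable conic sheaves.  Hence it is
isomorphic to a complex of finite direct sums of definable upset
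sheaves, and likewise for downset sheaves.
\end{thm}
\begin{proof}
Suppose the cohomology of~$\FF$ lies in degrees $a,\dots,b$.  The
complex will be found in the same degrees by induction on $b - a$, the
case $a = b$ being clear.  Since $H^b(U;\FF) =
\operatorname{Hom}(\kk_U[-b],\FF)$, Proposition~\ref{p:classes} gives a
finite direct sum $\UU$ of definable upset sheaves and a distinguished
triangle
$$
  \UU[-b] \to \FF \to \GG \to \UU[1-b]
$$
whose first map is surjective on cohomology in degree~$b$.  Then $\GG$
is definable and conic, with cohomology in degrees $a,\dots,b-1$.  By
induction it is a complex of definable conic sheaves in those degrees.
A morphism from such a complex to $\UU[1-b]$ amounts to a map from its
top cohomology sheaf to~$\UU$, so it is represented by a chain map.
The shifted mapping cone of this chain map is the desired complex.  The
last sentence follows from Theorem~\ref{t:res}.
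\end{proof}

\section{Stratifications from constructible sheaves}\label{s:strat}

Fix $e \in Q_+^\circ$.  For $R > 0$, the set
$$
  Z_R = (-Re + Q_+^\circ) \cap (Re - Q_+)
$$
is bounded and locally closed in the conic topology.  Its interior
contains any given compact set once $R$ is large.

\begin{cor}[{\cite[Conjecture~3.20]{KS21}}]\label{c:PL}
If $Q_+$ is polyhedral, then every compactly supported PL conic derived
sheaf is isomorphic to a complex of finite direct sums of
sheaves~$\kk_Z$, where each $Z$ is a bounded convex polyhedron that is
locally closed in the conic topology.
\end{cor}
\begin{proof}
By Theorem~\ref{t:derived} and Proposition~\ref{p:encode}, the derived
sheaf has the form $\pi^{-1}H^\bullet$.  Each $U_a$ is a finite union
of convex polyhedra~$A$, and hence of the convex polyhedral open upsets
$A + Q_+^\circ$.  List all of these upsets as $O_1,\dots,O_N$, and put
$\pi'(q) = \{i : q \in O_i\}$.  If $\pi'(p) \subseteq \pi'(q)$, then $q
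\in U_{\pi(p)}$, so $\pi(p) \leq \pi(q)$.  Thus $\pi$ factors through
$\pi'$ by an order-preserving map, and the complex is also pulled back
along~$\pi'$.  Lemma~\ref{l:bar} now gives an upset resolution whose
upsets are intersections of some of the~$O_i$.  Tensor it with
$\kk_{Z_R}$, for $R$ so large that the support is interior to~$Z_R$.
\end{proof}

\begin{defn}\label{d:strat}
Let $\lambda \subseteq Q$ be a closed convex cone.  A
\emph{$\lambda$-stratification subordinate to} a derived sheaf $\FF$ is
a locally finite family of disjoint subanalytic sets, called strata,
such that
\begin{itemize}
\item
each stratum is the intersection of an open set stable under~$\lambda$
with a closed set stable under~$-\lambda$;
\item
the union of the closures of the strata is the support of~$\FF$; and
\item
the cohomology sheaves of~$\FF$ are locally constant on each stratum.
\end{itemize}
\end{defn}

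\begin{cor}\label{c:strat}
Let $Q_+$ be any cone satisfying Hypothesis~\ref{h:cone}.  Let $\lambda
\subseteq Q_+$ be a closed convex cone that is either polyhedral or
contained in $Q_+^\circ \cup \{0\}$.  Every compactly supported
constructible conic derived sheaf has a finite subordinate
$\lambda$-stratification.  Moreover, the subanalytic conclusions of
Theorems~\ref{t:res} and~\ref{t:derived} hold for~$Q_+$ if upsets and
downsets are taken with respect to~$\lambda$.
\end{cor}
\begin{proof}
There is a polyhedral cone $C$ with nonempty interior and $\lambda
\subseteq C \subseteq Q_+$.  This is clear if $\lambda$ is polyhedral.
Otherwise, cover the unit vectors of~$\lambda$ by the interiors of
finitely many simplices in~$Q_+^\circ$, and let their vertices
generate~$C$.  Since $Q_+^\vee \subseteq C^\vee$, the results of
Section~\ref{s:res} apply with $C$ in place of~$Q_+$.  Upsets and
downsets for~$C$ are also upsets and downsets for~$\lambda$, which
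proves the last sentence.  For the stratification, apply
Proposition~\ref{p:encode} to the complex of cohomology sheaves with
zero differential, and take as strata the fibers $\pi^{-1}(a) = U_a
\cap D_a$ with $H_a^\bullet \neq 0$.
\end{proof}

\begin{remark}\label{r:lambda}
As reported in \cite[Remark~5.3]{Mil23}, the stratification conjecture
\cite[Conjecture~3.17]{KS17} was posed with an auxiliary cone $\lambda
\subseteq Q_+^\circ \cup \{0\}$.  Corollary~\ref{c:strat} proves it for
every closed convex cone of this kind.  The version with $\lambda =
Q_+$, stated as \cite[Corollary~5.2]{Mil23}, holds exactly when $Q_+$
is polyhedral, by Corollary~\ref{c:strat} and Theorem~\ref{t:false}.
\end{remark}

\section{Nonpolyhedral cones}\label{s:false}

Call a point \emph{singular} for a sheaf if the sheaf is not constant
on any neighborhood of it.  Write $p \ll q$ when $q - p \in Q_+^\circ$.

\begin{lemma}\label{l:obstruct}
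Suppose a compactly supported sheaf $\FF$ has an infinite set $S$ of
singular points that is totally ordered by~$\ll$.  Then $\FF$ is not
isomorphic in the derived category to any complex of finite direct sums
of upset and downset sheaves, and it has no subordinate
$Q_+$-stratification.
\end{lemma}
\begin{proof}
If $p$ lies in the closure of an upset~$U$ and $p \ll q$, then the
neighborhood $q - Q_+^\circ$ of~$p$ meets~$U$, so $q$ is interior
to~$U$.  Hence the boundary of an upset contains at most one point
of~$S$.  Taking complements, the same holds for downsets.

A complex of finite direct sums of upset and downset sheaves has
locally constant cohomology away from finitely many such boundaries.
So its cohomology is constant near some point of~$S$, and it is not
isomorphic to~$\FF$.

A subordinate stratification would be finite, since the support is
compact.  Each point of~$S$ lies in the support, and so in the closure
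of a stratum $U \cap D$.  Being singular, it is not interior to that
stratum, so it lies on the boundary of $U$ or of~$D$.  Each stratum
thus accounts for at most two points of~$S$, a contradiction.
\end{proof}

\begin{lemma}\label{l:sublevel}
Let $g(t) \in \RR$ and $\ell_t \in Q^*$ depend analytically on~$t$ in a
neighborhood of $[-1,1]$, with each $\ell_t$ nonnegative on~$Q_+$.  Put
$$
  K_q = \{t \in [-1,1] : \ell_t(q) \leq g(t)\}.
$$
For each $R > 0$ there is a compactly supported constructible conic
sheaf whose stalk at each $q \in Z_R$ is $H^0(K_q;\kk)$.
\end{lemma}
\begin{proof}
The set $K = \{(t,q) : t \in K_q\}$ is closed and subanalytic, and its
projection to~$Q$ is proper.  So the direct image $\GG$ of~$\kk_K$ is
constructible \cite[Proposition~8.4.8]{KS90}, and by proper base change
its stalks are $H^0(K_q;\kk)$.  A section of~$\GG$ over~$U$ is a
locally constant function on the part of~$K$ above~$U$.  Note that
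$K_q$ shrinks as $q$ increases.

A locally constant function on~$K_q$ extends to a locally constant
function on an open neighborhood~$N$ of~$K_q$ in $[-1,1]$.  It then
defines a section over $\{p : K_p \subseteq N\}$, which is an upset
containing~$q$ and is open by properness.  This proves~(C1).  If $p
\preceq q$ and $t \in K_q$, then the segment from $(t,p)$ to $(t,q)$
lies in~$K$.  So a section over an upset that vanishes above~$p$ also
vanishes above~$q$.  This proves~(C2).

Thus $\GG$ is conic.  So is $\GG \otimes \kk_{Z_R}$, because both
factors are pulled back from~$Q^\con$.  This product is the desired
sheaf.
\end{proof}

\begin{example}\label{e:cubic}
Let $Q$ consist of the polynomials $at^2 + bt + c$, and let
$$
  Q_+ = \{a \geq 0,\ c \geq 0,\ b^2 \leq 4ac\}
$$
be the cone of nonnegative ones.  Take $\ell_t(q) = q(t)$ and $g(t) =
t^3$ in Lemma~\ref{l:sublevel}.  For $|s| < 1$ put $q_s = t^3 -
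(t-s)^3$, and choose $R$ so that all of these points are interior
to~$Z_R$.  If $s < s'$, then $q_{s'} - q_s = (t-s)^3 - (t-s')^3$ is an
everywhere positive polynomial of degree exactly~$2$, so $q_s \ll
q_{s'}$.  For small $\varepsilon > 0$,
$$
  K_{q_s} = [s,1]
  \qquad\text{and}\qquad
  K_{q_s + \varepsilon^2(t-s)} = [s-\varepsilon,s] \cup [s+\varepsilon,1].
$$
The stalk has dimension~$1$ at~$q_s$ and dimension~$2$ at points
arbitrarily close to it.  So every $q_s$ is singular, and
Lemma~\ref{l:obstruct} applies.
\end{example}

The same mechanism works for every cone not covered by
Theorem~\ref{t:res}.

\begin{thm}\label{t:false}
If $Q_+$ satisfies Hypothesis~\ref{h:cone} and is not polyhedral, then
some compactly supported subanalytically constructible sheaf with
microsupport in $Q \times Q_+^\vee$ has no finite upset resolution, no
finite downset resolution, and no subordinate $Q_+$-stratification.
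The resolutions fail to exist even up to isomorphism in the derived
category.
\end{thm}
\begin{proof}
Let $\Lambda$ be the compact convex set of linear forms $\ell$ that are
nonnegative on~$Q_+$ and satisfy $\ell(e) = 1$.  A vector lies
in~$Q_+$, or in~$Q_+^\circ$, exactly when all forms in~$\Lambda$ are
nonnegative, or positive, on it.  So $\Lambda$ is not a polytope.  Its
exposed points are dense among its extreme points
\cite[Theorem~18.6]{Roc70}, so there are infinitely many of them.  A
form $\ell \in \Lambda$ is exposed exactly when some $v \in Q$
satisfies
$$
  \ell(v) = 0
  \qquad\text{and}\qquad
  \ell'(v) > 0 \ \text{ for all } \ell' \in \Lambda \smallsetminus \{\ell\}.
$$

The set of such pairs $(\ell,v)$ is globally subanalytic.  An infinite
globally subanalytic set contains a globally subanalytic arc, a
globally subanalytic surjection has a globally subanalytic section, and
globally subanalytic functions of one variable are piecewise analytic
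\cite[\S4]{DM96}.  Hence there is a family $(\ell_t,v_t)$ of such
pairs, analytic near $[-1,1]$, in which $t \mapsto \ell_t$ is injective
with nowhere vanishing derivative~$\dot\ell_t$.  Put
$$
  q_s = \int_0^s v_u\,du
  \qquad\text{and}\qquad
  g(t) = \ell_t(q_t).
$$
Apply Lemma~\ref{l:sublevel}, with $R$ so large that every $q_s$ is
interior to~$Z_R$.  Each form in~$\Lambda$ is positive on~$v_u$ for all
but at most one~$u$, so $q_s \ll q_t$ whenever $s < t$.

Fix $s$ with $|s| < 1$.  The function $\varphi(t) = \ell_t(q_t - q_s)$
has the sign of $t - s$, so $K_{q_s} = [s,1]$ is connected.  Also
$\varphi'(s) = \ell_s(v_s) = 0$.  The forms $\ell_s$ and $\dot\ell_s$
are linearly independent, since $\ell_s(e) = 1$ and $\dot\ell_s(e) =
0$.  Choose $w$ with $\ell_s(w) = 0 < \dot\ell_s(w)$.  For small
$\varepsilon > 0$, the function $\varphi(t) - \varepsilon\ell_t(w)$
vanishes at~$s$ with negative derivative and is positive at~$1$.  So
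$K_{q_s + \varepsilon w}$, the set where this function is nonnegative,
is disconnected.  Therefore every $q_s$ with $|s| < 1$ is singular, and
Lemma~\ref{l:obstruct} finishes the proof.
\end{proof}

\begin{remark}\label{r:gap}
The proof of \cite[Theorem~4.5]{Mil23} claims that for simplices
$\sigma$ and~$\tau$ of a subordinate triangulation, the map $\rho_{pq}$
is the same for all comparable pairs $(p,q) \in \sigma \times \tau$.
The map is indeed locally constant on the set of comparable pairs.
That set is convex when $\sigma$ and $\tau$ are, but connectedness of
two curved simplices does not make it connected.

In Example~\ref{e:cubic}, no finite partition has the claimed property.
There is an infinite increasing chain whose stalks have dimensions
$2,1,2,1,\dots$, and some part contains two of its points $p \preceq q$
with stalks of dimension~$2$.  The map $\rho_{pq}$ has rank at
most~$1$, whereas $\rho_{pp}$ is the identity.
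\end{remark}

\begin{thebibliography}{BBD82}

\bibitem[BBD82]{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem[BGV13]{BGV13}
S.~Basu, A.~Gabrielov, and N.~Vorobjov, \emph{Monotone functions and
maps}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser.~A Mat.
\textbf{107} (2013), 5--33. arXiv:1201.0491.

\bibitem[DM96]{DM96}
L.~van den Dries and C.~Miller, \emph{Geometric categories and
o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[Dri98]{vdD98}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London
Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren
Math. Wiss. 292, Springer, 1990.

\bibitem[KS17]{KS17}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal
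sheaf theory}, preprint version, arXiv:1705.00955v3.  Conjecture~3.17
is cited as reported in \cite{Mil23}.

\bibitem[KS18]{KS18}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal
sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem[KS21]{KS21}
M.~Kashiwara and P.~Schapira, \emph{Piecewise linear sheaves}, Int.
Math. Res. Not. (2021), no.~15, 11565--11584. arXiv:1805.00349.

\bibitem[Mil20]{Mil20}
E.~Miller, \emph{Homological algebra of modules over posets},
arXiv:2008.00063.

\bibitem[Mil23]{Mil23}
E.~Miller, \emph{Stratifications of real vector spaces from
constructible sheaves with conical microsupport}, J. Appl. Comput.
Topol. \textbf{7} (2023), 473--489. arXiv:2008.00091.  Numbering
follows the version dated 22 January 2023.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press,
1970.

\bibitem[Waa24]{Waa24}
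L.~Waas, \emph{Notes on abelianity of categories of finitely encodable
persistence modules}, arXiv:2407.08666.

\end{thebibliography}

\end{document}
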